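# Optimal Bounds for Push-Pop Walk Orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The walks of a directed graph can be listed so that consecutive walks differ by boundedly many push and pop operations exactly when the graph is *inner-connected*. Amarilli, David, Francis, Marsault, Monet and Strozecki proved that 3 operations then suffice, and that $6\max(1,p)$ suffice for a listing by increasing length, where $p$ is the *peripherality* of the graph. We replace these bounds by the optimal ones, $2$ and $2\max(1,p)+2$, and we also obtain the optimal lower bound in terms of $p$. When short walks are disregarded, the relevant parameter is the *eventual peripherality* $p'$. For $p'\ge2$ we determine the exact number of operations needed by increasing length. It is $2p'$, $2p'+1$ or $2p'+2$, and it is computable but NP-hard to compute. For $p'\le1$ we show that it is not computable.

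## 1 Introduction

A combinatorial Gray code lists a family of objects without repetition so that consecutive objects are close. Motivated by path queries in graph databases, Amarilli, David, Francis, Marsault, Monet and Strozecki [ADF+26] studied such codes for the set of all walks of a directed graph $G$. The allowed operations are to *push* or *pop* one edge at either end of the walk.

They measure $G$ by three numbers. The *pp-rank* is the least $d$ for which all walks can be listed with at most $d$ operations between consecutive ones. The *pp-increasing-rank* also requires the lengths to be nondecreasing. The *eventual pp-increasing-rank* further allows us to omit the walks below some length.

These ranks are finite exactly for inner-connected graphs. Let $p$ and $p'$ be the peripherality and the eventual peripherality of $G$ (see Section 2), and put $k=\max(1,p)$ and $k'=\max(1,p')$. For cyclic graphs, apart from degenerate cases, Theorem 1.1 of [ADF+26] places the three ranks in $[1,3]$, $[k,6k]$ and $[2k',6k']$.

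**Contributions.** Our first result gives the optimal intervals.

**Theorem 1.1.** *Let $G$ be an inner-connected graph with at least two edges.*

a. *Its pp-rank lies in $[1,2]$.*

b. *Its pp-increasing-rank lies in $[2,2p]$ if $G$ is acyclic, and in $[\,2\lfloor p/2\rfloor+2,\ 2k+2\,]$ otherwise.*

c. *If $G$ is cyclic, its eventual pp-increasing-rank lies in $[2k',\,2k'+2]$, unless its only cycle is a self-loop that meets no other edge.*

*Both ends of every interval are attained, in items b and c for every value of $p$ and of $p'$, respectively.*

Item c leaves at most three candidate values. Our second result says when one can choose between them.

**Theorem 1.2.**

a. *For inner-connected graphs with $p'\ge2$, the eventual pp-increasing-rank is given by an explicit criterion (Theorem 5.4) and is computable. For every fixed $p'\ge2$, all three values occur and computing the rank is NP-hard.*

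b. *For inner-connected graphs with $p=p'=0$, and also for those with $p=p'=1$, no algorithm distinguishes the case where both increasing ranks are $2$ from the case where both are $4$.*

These theorems answer several questions from Appendix A of [ADF+26]. No graph has pp-rank 3. The conjectured lower bound $p+1$ for cyclic graphs holds. The eventual pp-increasing-rank can be odd and greater than 1. Neither increasing rank is computable in general.

**Related work.** Bounded push-pop orderings of regular languages were studied by Amarilli and Monet [AM23]. The best previous bounds for walks are those of [ADF+26], from which we take the ranks, the edge kinds and peripherality. Their upper bounds use Hamiltonian paths in cubes of connected graphs, which costs a factor 3.

For item a of Theorem 1.1 we use Fleischner's theorem on squares instead. Thomassen [Tho78] extended that theorem to one-ended infinite graphs. We need to control the first vertex of the ordering, so we work with finite pieces.

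For increasing orderings we adapt the correspondence of Harary and Nash-Williams [HN65] between Hamiltonicity of line graphs and dominating trails. Proposition 4.3 is in the spirit of Catlin's collapsible graphs [Cat88]. When $p=0$, ordering the walks of one length at distance 4 also follows from the Hamiltonicity of squares of line graphs [Neb73]. Our NP-hardness proof uses the Chinese remainder encoding of Stockmeyer and Meyer [SM73].

**Outline.** Section 2 fixes notation. Section 3 treats the pp-rank, and Section 4 gives the upper bounds on the increasing ranks. Section 5 contains the lower bounds, the exact criterion and the extremal examples. Section 6 completes the proof of Theorem 1.2, and Section 7 lists what remains open.

## 2 Preliminaries

### 2.1 Walks and Orderings

Graphs $G=(V,E)$ are finite and directed, and may have self-loops. Parallel edges appear only in an auxiliary graph in Section 6.2. A *walk* is a sequence of consecutive edges, and there is a single empty walk $\varepsilon$. The *layer* $W_\ell$ is the set of walks of length $\ell$. A walk *contains* another if the latter is a factor of it. A *source* of $G$ is a vertex with no incoming edge, and a *sink* is a vertex with no outgoing edge.

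The *distance* $d(w,w')$ is the least number of pushes and pops turning $w$ into $w'$. An ordering is *$d$-bounded* if consecutive walks are at distance at most $d$, and *increasing* if lengths never decrease. The edges that survive a sequence of operations form a common factor. Hence $d(w,w')=|w|+|w'|-2j$, where $j$ is the greatest length of a common factor. We use this in the following form.

**Property 2.1.** *Let $m,k\ge1$ and $w\in W_{m+k}$.*

a. *For $w'\in W_{m+k}$, each of $d(w,w')\le2k$ and $d(w,w')\le2k+1$ is equivalent to having a common factor of length $m$.*

b. *For $w'\in W_{m+k+1}$, we have $d(w,w')\le2k+1$ iff there is a common factor of length $m$, and $d(w,w')\le2k$ iff there is one of length $m+1$.*

### 2.2 Edge Kinds and Peripherality

Let $\lambda(v)$ and $\rho(v)$ be the suprema of the lengths of the walks ending and starting at $v$, respectively. An edge from $u$ to $v$ has kind

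- $\mathsf I$ (*inner*) if $\lambda(u)$ and $\rho(v)$ are both infinite;
- $\mathsf L$ if only $\rho(v)$ is infinite;
- $\mathsf R$ if only $\lambda(u)$ is infinite;
- $\mathsf F$ if both are finite.

The graph is *inner-connected* if its inner edges form a weakly connected, possibly empty, graph. Every endpoint of an inner edge has an incoming and an outgoing inner edge. The kinds along a walk form a word of $\mathsf L^*\mathsf I^*\mathsf R^*$ or of $\mathsf L^*\mathsf F^+\mathsf R^*$, and only inner edges can repeat. An *$\mathsf L$-walk* is a nonempty walk made of $\mathsf L$-edges, and likewise for the other kinds.

With $|w|_{\mathsf X}$ the number of edges of kind $\mathsf X$ in $w$, the *peripherality* of $w$ is
$$\operatorname{Peri}(w)=|w|_{\mathsf F}+\min(|w|_{\mathsf L},|w|_{\mathsf R}).$$
The parameter $p$ is its maximum over all walks. For cyclic $G$, the parameter $p'$ is its maximum over the walks that meet a cycle. These include all walks of length at least $|V|$. See [ADF+26, Sections 3 and 4] for these facts.

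A walk is *forward* if it has only kinds $\mathsf L,\mathsf I$, and *backward* if it has only kinds $\mathsf I,\mathsf R$. In either case it is a *core* walk, so core walks are those of peripherality 0. A forward walk extends indefinitely to the right as a forward walk, and symmetrically for backward walks. Every walk $w$ has a core factor of length $|w|-\operatorname{Peri}(w)$.

When $G$ is cyclic, we fix a simple cycle $\gamma$ and a vertex on it. We write $\gamma_n$ for the walk of length $n$ that runs around $\gamma$ from this vertex.

We view a walk of length $m+1$ as an *arc* from its prefix of length $m$ to its suffix of length $m$. Let $I_m$ be the set of inner walks of length $m$. The next lemma is essentially from [ADF+26, Section 4.3].

**Lemma 2.2.** *If $G$ is inner-connected and $m\ge1$, the digraph with vertices $I_m$ and arcs $I_{m+1}$ is weakly connected.*

*Proof.* If $xyx'$ is an inner walk with $|x|=|x'|=m$, its successive factors of length $m$ connect $x$ to $x'$. Taking $y$ empty shows that the walks of $I_m$ that start or end at a given vertex lie in one component. Taking $y$ to be an edge shows that adjacent vertices give the same component. ∎

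From now on $G$ is inner-connected.

## 3 Walk Graphs and the pp-Rank

We regard a set of walks as an undirected graph by joining walks at distance 1. The *square* of a graph joins its vertices at distance at most 2.

**Theorem 3.1** ([Fle76, Geo09] for a, [CHJ+74] for b). *Let $U$ be a finite 2-connected graph.*

a. *For every vertex $v$, the square of $U$ has a Hamiltonian cycle whose two edges at $v$ belong to $U$.*

b. *Any two distinct vertices are the ends of a Hamiltonian path of the square of $U$.*

**Proposition 3.2.** *The pp-rank of $G$ is at most 2.*

*Proof.* Partition $E$ into *classes* by the equivalence generated by "$ef$ is a walk". Every nonempty walk uses a single class. By Lemma 2.2, all inner edges lie in one class, the *main* class. Every other class carries finitely many walks.

A *loop power* is a walk $g^j$ with $g$ a self-loop and $j\ge1$. A walk of length at least 2 that is not a loop power has two distinct neighbours obtained by a pop.

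**Claim 3.3.** *Let $X$ be a finite factor-closed set of walks over a class with at least two edges, containing all walks of length at most 2 over that class. Suppose that with each loop power $g^j$, the set $X$ contains $g^jf$ or $fg^j$ for some edge $f\ne g$. Then $X$ is 2-connected.*

If we delete $\varepsilon$, every walk can be popped down to one edge, and the edges are connected through the walks of length 2. If we delete $w\ne\varepsilon$, every other walk can be popped down, avoiding $w$, to $\varepsilon$ or to a loop power $g^j$. From $g^j$ we keep popping, unless $w$ is a power of $g$. In that case we follow $g^jf,g^{j-1}f,\dots,f,\varepsilon$ or its mirror image. This proves the claim.

By Claim 3.3 and Theorem 3.1a, the nonempty walks of each non-main class have a 2-bounded ordering that begins and ends with walks of length 1. This is trivial for a class with one edge. Concatenate these orderings and append $\varepsilon$. It remains to order the walks over the main class, starting at $\varepsilon$. This is immediate if that class is absent or is a single self-loop, so assume otherwise.

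Define the *height* of $w$ as $|w|_{\mathsf I}$, plus 1 if the inner edges of $w$ form a loop power. Let $X_j$ be the finite set of walks over the main class with height in $[4j,4j+3]$. The set $X_0$ satisfies Claim 3.3.

**Claim 3.4.** *$X_j$ is 2-connected for $j\ge1$.*

Put $n=4j$, and let $P$ be the set of inner walks in $X_j$. Suppose first that there are at least two inner edges. Then every nonempty inner walk $c$ has two distinct inner extensions by one edge. Indeed, $ec=cf$ forces a loop power, and its loop meets another inner edge.

By Lemma 2.2, the set $P^-=I_n\cup I_{n+1}$ is connected. So is the set $P^+$ obtained from $I_{n+2}\cup I_{n+3}$ by removing the loop powers of length $n+3$, which are leaves. Deleting one vertex leaves one of $P^-,P^+$ intact. Every remaining vertex of the other set reaches the intact one in at most two steps, because there are two choices for the first step whenever two steps are needed. So $P^-\cup P^+$ is 2-connected. The remaining members of $P$ are loop powers of length $n-1$, and each has two neighbours in $I_n$. Hence $P$ is 2-connected.

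If the only inner edge is a loop, then $P$ is a path. For an edge $f$ meeting the loop, $P\cup Pf$ or $P\cup fP$ is a ladder, which is 2-connected.

In both cases we now add the other walks $acb$ of $X_j$, where $c\in P$ is the inner part, by increasing $|a|+|b|$. If $a$ and $b$ are nonempty, the walk has two neighbours already present. If only $a$ is nonempty, choose a neighbour $c'\in P$ of $c$ with the same first vertex: extend $c$ on the right if $|c|\le n$, and pop its last edge otherwise. Then $ac$ and $ac'$ are adjacent, and popping their first edges gives two distinct walks already present. Adding them therefore preserves 2-connectivity. The case where only $b$ is nonempty is symmetric. This proves the claim.

Both $\gamma_{4j}$ and $\gamma_{4j+2}$ lie in $X_j$. Theorem 3.1b gives a 2-bounded ordering of $X_j$ from the first to the second. Since $d(\gamma_{4j+2},\gamma_{4j+4})=2$, we can concatenate these orderings. ∎

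## 4 Linkages and Upper Bounds

In this section $G$ is cyclic, $m,k\ge1$ are arbitrary integers, and $\ell=m+k$. We call the walks of length $m$ *points*.

### 4.1 Orderability and Euler Trails

A *linkage* is an undirected multigraph whose vertices are points or *dummies*, and whose edges are labelled by distinct walks of $W_\ell$. A label must contain every point that is an end of its edge. Dummies have degree 1.

An ordering *starts at* a point if its first walk contains that point. It starts at a dummy if its first walk is the label at that dummy. *Finishing* is defined likewise.

**Lemma 4.1.** *Let $M$ be a connected linkage with exactly two vertices $x,y$ of odd degree. If every walk of $W_\ell$ contains a point of $M$, then $W_\ell$ has a $2k$-bounded ordering that starts at $x$ and finishes at $y$.*

*Proof.* List the labels along an Euler trail from $x$ to $y$. Insert each unused walk at a visit of the trail to a point that it contains. Consecutive walks then share a point. ∎

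### 4.2 The Hub

A core point is a *terminal* if it starts at a source or ends at a sink, and a *hub point* otherwise. A core walk contains at most one terminal. Every core walk of length $m+1$ contains a hub point, namely its suffix if it is forward and its prefix if it is backward. Consequently:

$$\text{every }w\in W_\ell\text{ with }\operatorname{Peri}(w)<k\text{ contains a hub point.}\tag{1}$$

A *triple* is a core walk of length $m+2$. It consists of three successive points. A *ribbon* is a sequence $v_0,\dots,v_n$ of distinct hub points together with triples $h_0,\dots,h_n$. The triple $h_j$ has middle point $v_j$ and contains the neighbours of $v_j$ in the sequence.

**Lemma 4.2.** *There is a sequence of ribbons covering all hub points such that:*

a. *the first ribbon runs around $\gamma$ and has $h_0=\gamma_{m+2}$;*

b. *each later ribbon has $n\ge1$, and $v_n$ is its only point that lies on an earlier ribbon;*

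c. *all the triples are distinct, and only the triples $h_0$ can contain a terminal.*

*Proof.* Begin with the points and triples that run around $\gamma$. While covering the inner points, we maintain that each covered point has a covered predecessor and a covered successor along inner arcs.

If some inner point is uncovered, Lemma 2.2 gives an inner arc between an uncovered point and a covered point $u$. By symmetry, suppose that it enters $u$. Prolong it backwards to a maximal path $v_0\to\dots\to v_n=u$ of inner arcs whose points other than $u$ are uncovered. By maximality, $v_0$ has an inner predecessor $v_{-1}$ that is covered or on the path. Also, $u$ has a covered inner successor $v_{n+1}$. The triples $h_j=(v_{j-1},v_j,v_{j+1})$ complete a ribbon, and the invariant is preserved.

Next we cover the hub points that have an $\mathsf L$-edge. Each of them reaches an inner point by forward arcs through hub points. So, while one is uncovered, some forward arc leads from an uncovered hub point to a covered point $u$. Prolong it backwards maximally through uncovered hub points. The hub point $v_0$ has a predecessor, which is now covered or a terminal. The point $u$ has a covered successor along a forward arc. We obtain a ribbon as before. Hub points with an $\mathsf R$-edge are treated symmetrically.

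Every triple of a new ribbon contains a newly covered point, whereas earlier triples contain only earlier covered points and terminals. Triples of one ribbon have distinct middle points. This gives c. ∎

A *plan* is a linkage $M$ together with two distinct elements, the *start* and the *finish*, each a vertex of $M$ or a hub point. We require that:

- **(P1)** every component of $M$ contains a hub point, and every walk of $W_\ell$ contains a hub point or a point of $M$;
- **(P2)** a non-hub vertex of $M$ has odd degree iff it is the start or the finish;
- **(P3)** every edge with a core label has exactly one hub end, and its label is $\gamma_\ell$ or contains a terminal.

No condition is placed on degrees or connectivity inside the hub. The ribbons supply both.

**Proposition 4.3.** *If $k\ge2$, every plan yields a $2k$-bounded ordering of $W_\ell$ from its start to its finish.*

*Proof.* Extend each triple $h$ of Lemma 4.2 to a core walk $\bar h\in W_\ell$. Extend forward triples on the right, keeping them forward, and follow $\gamma$ for the first ribbon. Extend the other triples on the left, keeping them backward.

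The map $h\mapsto\bar h$ is injective. Indeed, $\bar h$ has an $\mathsf R$-edge exactly in the second case, and $h$ is accordingly its prefix or its suffix. Moreover, $\bar h$ contains a terminal only if $h$ does. By (P3), the only walks $\bar h$ that may already be labels in $M$ are of the form $\bar h_0$. Detach the hub ends of the edges with these labels.

Call a vertex *satisfied* if its current degree is odd exactly when it is the start or the finish. Process the ribbons from last to first. For a ribbon with $n\ge1$, do the following.

1. If $\bar h_0$ labels an edge of $M$, reattach its loose end to $v_0$ or to $v_1$. Otherwise, either add an edge $v_0v_1$ labelled $\bar h_0$ or add nothing. Make the choice that leaves $v_0$ unsatisfied.
2. For $j=1,\dots,n-1$, add an edge labelled $\bar h_j$ from $v_{j-1}$ to either $v_j$ or $v_{j+1}$. This satisfies $v_{j-1}$. Make the choice that leaves $v_j$ unsatisfied.
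3. Add an edge $v_{n-1}v_n$ labelled $\bar h_n$.

Afterwards $v_0,\dots,v_{n-1}$ are satisfied and connected to $v_n$, and no later step touches them. If the first ribbon has $n=0$, we only reattach its loose end, if any, to $v_0$.

At the end, the hub is connected, and so is the whole linkage by (P1). Every vertex is satisfied, except possibly the last point of the first ribbon. That point is satisfied too, because the number of vertices of odd degree is even. Lemma 4.1 applies. ∎

### 4.3 Upper Bounds

**Proposition 4.4.** *The pp-increasing-rank of a cyclic graph $G$ is at most $\max(4,2p+2)$. Its eventual pp-increasing-rank is at most $\max(4,2p'+2)$.*

*Proof.* Take $k=\max(2,p+1)$. For $\ell>k$, consider a single edge labelled $\gamma_\ell$ between a hub point and a dummy. Let the dummy be the finish and $\gamma_{\ell-k}$ the start. By (1), this is a plan. So $W_\ell$ has a $2k$-bounded ordering whose first walk contains $\gamma_{\ell-k}$ and whose last walk is $\gamma_\ell$.

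Order each layer $\ell\le k$ arbitrarily, ending with $\gamma_\ell$. Walks of length at most $k$ are all within distance $2k$ of each other. For $\ell\ge k$, the last walk of layer $\ell$ and the first walk of layer $\ell+1$ share $\gamma_{\ell+1-k}$. By Property 2.1b, the concatenation of the layers is $2k$-bounded.

For the eventual rank, take $k=\max(2,p'+1)$ and use only the layers $\ell\ge|V|+k$. ∎

If $G$ is acyclic, all walks have length at most $p$, so every ordering is $2p$-bounded. This completes the upper bounds of Theorem 1.1.

## 5 Traps and Lower Bounds

### 5.1 Lower Bounds from Peripherality

The lower bound $2k'$ in Theorem 1.1c is from [ADF+26, Theorem 1.1c]. The lower bound 2 in item b holds because two distinct edges are at distance 2. The next proposition gives the rest of item b.

**Proposition 5.1.** *If $G$ is cyclic and $p\ge2$, its pp-increasing-rank is at least $2\lfloor p/2\rfloor+2$.*

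*Proof.* Let $j=\lfloor p/2\rfloor$. Write a walk of peripherality $p$ as $w_1xw_2$ with $|w_1|=|w_2|=j$. Let $u$ be the last vertex of $w_1$ and $v$ the first vertex of $w_2$. The first $p$ edges of the walk have kind $\mathsf L$ or $\mathsf F$, so $j\le\lambda(u)<\infty$. Symmetrically, $j\le\rho(v)<\infty$.

Put $\ell=\lambda(u)+|x|+\rho(v)$. Let $S$ be the nonempty set of walks of $W_\ell$ that pass through $x$, or through the vertex $u$ if $x$ is empty. In such a walk, exactly $\lambda(u)$ edges precede $x$ and exactly $\rho(v)$ edges follow it. So every factor of length $\ell-j$ still passes through $x$.

By Property 2.1a, no walk of $S$ is within distance $2j+1$ of $W_\ell\setminus S$. The latter set contains $\gamma_\ell$, since $u$ lies on no cycle. An increasing ordering lists $W_\ell$ contiguously, so it cannot be $(2j+1)$-bounded. ∎

### 5.2 Traps

In this subsection and the next, $k=p'\ge2$ and $m\ge|V|$. Every walk of length at least $m$ then has the form $acb$, where $a$, $c$, $b$ consist of its $\mathsf L$-, $\mathsf I$- and $\mathsf R$-edges. The part $c$ contains a cycle, and $\min(|a|,|b|)\le k$.

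**Definition 5.2.** A *right trap* is a walk $t=cb$ of length at least $|V|$, with $c$ an inner walk and $b$ an $\mathsf R$-walk, such that:

- **(T1)** among the walks of length $k$ that end at the first vertex of $c$, at least one is an $\mathsf L$-walk and exactly one is not;
- **(T2)** $|b|>k$, the walk $b$ ends at a sink, and its last $k$ edges form the only walk of length $k$ that starts at their first vertex.

The exceptional walk $a_*$ in (T1) is necessarily inner. The *gate* of $t$ is $a_*t$. The *pocket* of $t$ is the set of walks $at$, where $a$ is an $\mathsf L$-walk of length $k$. *Left traps* are defined symmetrically. We write $\pi_m$ for the number of traps of length $m$.

Distinct traps have disjoint pockets.

**Lemma 5.3.** *Consider an increasing $(2k+1)$-bounded ordering of all walks from some length on, and a trap $t$ of sufficiently large length $m$.*

a. *The first or the last walk of layer $m+k$ lies in the pocket of $t$.*

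b. *If the last walk does, then the next walk is at distance $2k+1$ from it and lies in no pocket.*

*Proof.* Let $t=cb$ be a right trap and $at$ a walk in its pocket. Suppose that a walk $w$ shares with $at$ a point $x\ne t$. Then $x$ contains an edge of $a$, all of $c$, and the first $|b|-k$ edges of $b$. So $w=a'cb'$, where $b'$ starts with these edges. We have $|a'|\le k$, because $\operatorname{Peri}(a'cb)\le k<|b|$. By (T2), either $|b'|<|b|$ or $b'=b$. Thus $|w|\le m+k$, with equality only if $w$ is in the pocket.

If $w$ contains $t$ itself, then $t$ is a suffix of $w$. So the gate is the only walk of $W_{m+k}$ outside the pocket that is within distance $2k+1$ of it. An ordering of the layer that neither starts nor ends in the pocket would need two such walks. This proves a.

For b, the next walk $w$ has length $m+k+1$, so $t$ is the only point that it can share with the pocket walk. Hence their distance is $2k+1$, and $w=ea't$ with $e$ an edge and $|a'|=k$. If $a'$ were an $\mathsf L$-walk, then $w$ would have peripherality $k+1$. So $a'=a_*$ and $\operatorname{Peri}(w)\le1<k$. Pocket walks have peripherality $k$. ∎

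### 5.3 The Exact Eventual Rank

Traps turn out to be the only obstruction.

**Theorem 5.4.** *Let $G$ be inner-connected with $p'=k\ge2$. Its eventual pp-increasing-rank is*

- *$2k$ if $\pi_m\le1$ for all large $m$;*
- *$2k+2$ if the sequence $(\pi_m)$ has infinitely many terms that are at least 3, or infinitely many blocks of consecutive terms $2,1,\dots,1,2$ (with zero or more 1s);*
- *$2k+1$ otherwise.*

*Proof.* We know that the rank lies in $[2k,2k+2]$. Call the step from layer $m+k$ to layer $m+k+1$ *transition $m$*. A *schedule* assigns each sufficiently long trap, of length $m$ say, to transition $m-1$ or to transition $m$, using no transition twice. It is *early* if it always chooses $m-1$.

An early schedule exists iff eventually $\pi_m\le1$. A schedule exists iff the second case of the theorem fails. Indeed, a term at least 3 or a block $2,1,\dots,1,2$ has more traps than available transitions. In the absence of both, we can give each trap in turn the earliest free transition.

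By Lemma 5.3, a $(2k+1)$-bounded increasing ordering gives a schedule, and a $2k$-bounded one gives an early schedule. We prove the converses by constructing a plan for each long layer $\ell=m+k$.

To *tie* a terminal means to join it to a hub point by an edge whose label is a core walk containing it. Such a label exists, since a terminal extends to a core walk of length $\ell$, which contains a hub point by (1). Call a walk of $W_\ell$ *stranded* if it contains no hub point.

**Claim 5.5.** *There is a linkage $M_0$ satisfying (P3) such that:*

1. *every component contains a hub point, and all non-hub vertices have even degree;*
2. *every stranded walk outside the pockets contains a point of $M_0$;*
3. *every terminal of $M_0$ lies in a walk of $W_\ell$ of peripherality $k$ and is not a trap;*
4. *a non-core label of peripherality less than $k$ occurs only on an edge between a hub point and a tied terminal.*

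By (1), a stranded walk $acb$ has $\min(|a|,|b|)=k$. We treat the stranded walks in groups.

*Case $|a|=|b|=k$.* Group the walks by $c$. Both $ac$ and $cb$ are terminals. The group consists of all $acb$ with $a\in A$ and $b\in B$, for some sets $A$ and $B$. Fix $b_0\in B$. For each $a\in A$, tie $ac$ and join it to $cb_0$ with label $acb_0$. If $|A|$ is odd, tie $cb_0$ as well.

*Case $|a|=k<|b|$, and symmetrically.* Group the walks by $c$ and by the prefix $\beta$ of $b$ of length $|b|-k$. Let $A$ be the set of all $\mathsf L$-walks of length $k$ ending at the first vertex of $c$. Let $B$ be the set of all extensions of $\beta$ by $k$ edges on the right. For $a\in A$ and $b\in B$, the walk $acb$ contains the non-core point $y_a=ac\beta$ and the core point $cb$.

Suppose that $|B|\ge2$. Let $B'=B$ if $|B|$ is even, and otherwise let $B'=B\setminus\{b_1\}$ for some $b_1\in B$. Fix $a_0\in A$. For each $b\in B'$, join $y_{a_0}$ to $cb$, and tie $cb$ if it is a terminal. This takes care of the whole group unless $|B|$ is odd and $|A|\ge2$. In that case choose $a_1\in A\setminus\{a_0\}$ and $b_2\in B'$. Replace the edge from $y_{a_0}$ to $cb_2$ by the path
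$$y_{a_0},\quad cb_1,\quad y_{a_1},\quad cb_2 .$$
Throughout, an edge between $y_a$ and $cb$ has label $acb$.

Suppose that $B=\{b\}$. Then $t=cb$ is a terminal satisfying (T2). If it satisfies (T1), the group is its pocket and we do nothing. Otherwise, two walks $a'$ of length $k$ that are not $\mathsf L$-walks end at the first vertex of $c$, and we can take one of them inner. Both walks $a't$ contain hub points by (1). Use them as labels of two edges from $t$ to the hub. The one with $a'$ inner is a tie.

A label of peripherality $k$ determines its group. Any other label has an outer part of length at least $k$ on exactly one side, and so determines the terminal at which it is used. Each terminal belongs to one group. Hence the labels are distinct, and properties 1–4 hold by construction. This proves the claim.

Given a schedule, we add to $M_0$ a finish for the layer before each transition $m$ and a start for the layer after it. We describe this for right traps.

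- *No trap is assigned.* The earlier layer finishes at a dummy, joined to a hub point with label $\gamma_{m+k}$. The later layer starts at the hub point $\gamma_{m+1}$. The two walks of the transition share $\gamma_{m+1}$.

- *A trap $t$ of length $m+1$ is assigned.* In the later layer, tie $t$ and start there. Pop the first edge of a pocket walk of $t$ to obtain $w\in W_{m+k}$. This walk contains $t$ and has peripherality $k-1\ge1$. The earlier layer finishes at a dummy with label $w$. If $w$ is already a label, move the hub end of its edge to the dummy, which preserves (P1) by property 4. Otherwise, join the dummy to a hub point of $w$. The two walks share $t$, of length $m+1$.

- *A trap $t$ of length $m$ is assigned.* In the earlier layer, tie $t$ and finish there. Extend $t$ on the left by an inner edge $e$. No $\mathsf L$-walk of length $k$ ends at the first vertex of $e$. Otherwise, as $k\ge2$, its last $k-1$ edges followed by $e$ would contradict (T1). By property 3, the terminal $et$ is therefore not a vertex of $M_0$ in the later layer, and it is not a trap. Tie it and start there. The two walks share $t$, of length $m$.

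Every trap is now a vertex of its layer's linkage, so each long layer has a plan. Apply Proposition 4.3. By Property 2.1b, transitions of the first two types cost at most $2k$, and those of the third type cost at most $2k+1$. An early schedule never uses the third type. ∎

### 5.4 Tightness

**Lemma 5.6.** *Let $k\ge2$. Let $f_1,\dots,f_r:\mathbb Z\to\mathbb N$ be periodic functions, not all zero, with periods $n_1,\dots,n_r\ge k$. From their tables of values, written in unary, one can build in polynomial time an inner-connected graph with $p=p'=k$ and $\pi_m=\sum_s f_s(m-k-1)$ for all large $m$.*

*Proof.* Take disjoint directed cycles on the sets $\mathbb Z/n_s\mathbb Z$. On cycle $s$, attach a new path of length $k$ entering vertex 0, and $f_s(j)$ new paths of length $k+1$ leaving each vertex $j$. Add one more vertex with a self-loop, and an edge to it from each cycle.

The graph is inner-connected, has no $\mathsf F$-edge, and has $p=p'=k$. There is no left trap, because $\mathsf L$-walks have length at most $k$. Since $n_s\ge k$, condition (T1) holds exactly at the vertices 0. So the traps are the long walks that start at such a vertex, run around its cycle, and end with a whole outgoing path. ∎

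**Proposition 5.7.** *The ends of the intervals in Theorem 1.1 are attained.*

*Proof.* Directed cycles have pp-rank 1, and directed paths with at least two edges have pp-increasing-rank 2 [ADF+26, Section 5.3]. Three disjoint edges have pp-rank 2. Two disjoint paths of length $p$ have pp-increasing-rank $2p$. For cyclic graphs with parameter 0 or 1, the two ends are 2 and 4, and the graphs of Section 6.2 attain both.

For $k\ge2$, apply Lemma 5.6 to one function of period $k$ that equals $j\in\{1,2,3\}$ on one residue and 0 elsewhere. By Theorem 5.4, the eventual rank is $2k+j-1$. This settles item c. For $j=3$ it also gives the upper end in item b, since the pp-increasing-rank is at least the eventual one.

For the lower end in item b, let $p\ge2$ and $K=\lfloor p/2\rfloor+1$. Take the graph formed by the walks
$$P=v_0v_1\cdots v_p,\qquad P'=u_0\cdots u_{K-1}v_K\cdots v_p,\qquad Q=u_0\cdots u_{K-1}yyy\cdots,$$
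written as vertex sequences, and let $g$ be the loop at $y$. Its peripherality is $p$, attained by $P$.

For $K<\ell\le p$, list the factors of length $\ell$ of $P$ from left to right, then those of $P'$ from right to left, then those of $Q$ from left to right up to $g^\ell$. At the two junctions, the walks share $p-K$ and $K-1$ edges. Both numbers are at least $\ell-K$, so this ordering is $2K$-bounded.

For $1\le\ell\le K$, any ordering from the prefix of $P$ to $g^\ell$ is $2K$-bounded. For $\ell>p$, only the factors of $Q$ remain. Traverse the layers in alternating directions, with layer $p$ ending at $g^p$. Every transition is then a single push, so the rank is at most $2K$. ∎

## 6 Rank Computation

### 6.1 Eventual Peripherality at Least Two

*Proof of Theorem 1.2a.* Condition (T1) depends only on the first vertex of $c$, and (T2) depends only on $b$, for which there are finitely many choices. So $\pi_m$ is a fixed, computable sum of entries of matrices $A^{m-j}$, where $A$ is the adjacency matrix of the inner edges. With entries truncated at 3, the powers of $A$ range over a finite set, and each determines the next. Hence $\min(\pi_m,3)$ is eventually periodic, with computable preperiod and period. Theorem 5.4 then gives the rank. All three values occur by the proof of Proposition 5.7.

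For hardness, fix $k\ge2$ and take a 3-CNF formula with $r\ge k$ clauses. Associate the $i$-th prime $q_i$ with the $i$-th variable. An integer $t$ encodes the assignment in which variable $i$ is true iff $q_i$ divides $t$. Put $N=r+3$. For $0\le s<N$, define
$$f(Nt+s)=\begin{cases}2&\text{if }s\in\{0,r+1\},\\ 1&\text{if }1\le s\le r\text{ and the assignment }t\text{ satisfies clause }s,\\ 0&\text{otherwise.}\end{cases}$$
Then $f$ is a sum of $N$ functions, one for each residue $s$, whose periods are $N$ times a product of at most three of the primes. Lemma 5.6 realizes a shift of $f$ as $(\pi_m)$ in polynomial time.

A block $2,1,\dots,1,2$ occurs in $f$ iff the formula is satisfiable, and it then occurs infinitely often. So the eventual rank is $2k+2$ for satisfiable formulas and $2k+1$ for the others. ∎

### 6.2 Eventual Peripherality at Most One

We prove Theorem 1.2b by a reduction from the halting problem. At distance 2, ordering a layer amounts to finding a trail that meets every arc. We arrange that only four vertices have odd degree, and that they can be paired up only along an accepting computation.

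**Machines.** A *queue machine* has finite sets $Q$ and $\Gamma$, a transition map $\delta:Q\times\Gamma\to Q\times\Gamma$, an initial state $q_0$, an absorbing state $q_f$, and a blank symbol. A step removes the first symbol of the queue and appends a symbol, as prescribed by $\delta$. The machine *accepts $n$* if it reaches $q_f$ from a queue of $n$ blanks.

The queue is a circular tape of $n$ cells, on which a Turing machine can be simulated in the standard way: a left move is performed by shifting the contents one cell around the tape (cf. [NW09]). Given a Turing machine $\mathcal M$, we build a queue machine that marks an origin, simulates $\mathcal M$ on empty input, and counts the steps in unary. It accepts when it runs out of cells, and loops without accepting if $\mathcal M$ halts first. Thus it accepts every $n\ge1$ if $\mathcal M$ does not halt, and only finitely many $n$ if $\mathcal M$ halts.

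Let $\Sigma=\{\sigma,\tau\}\cup(Q\times Q\times\Gamma)$. The letter $(q,q',x)$ records a step from $q$ to $q'$ that writes $x$. Its *symbol* is $x$, and the symbol of $\sigma$ is the blank. Allow the successions
$$\sigma\to\sigma,\quad\sigma\to\tau,\quad\tau\to\tau,\quad\sigma\to(q_0,q',x),\quad(q,q',x)\to(q',q'',x'),\quad(q,q_f,x)\to\tau.$$
Every letter has a predecessor and a successor. Only $\sigma$ precedes $\sigma$, and only $\tau$ follows $\tau$. A pair $(a,b)$ of letters is *compatible* in the following cases:

- $b=\sigma$;
- $b=\tau$ and $a\ne\sigma$;
- $b=(q,q',x)$, $a\neq\tau$, and $\delta(q,x_a)=(q',x)$, where $x_a$ is the symbol of $a$.

A *move* replaces $a_1\cdots a_n$ by $a_2\cdots a_{n+1}$, where $a_1\to\dots\to a_{n+1}$ and $(a_1,a_{n+1})$ is compatible.

**Claim 6.1.** *If $n$ is accepted, a sequence of moves leads from $\sigma^n$ to $\tau^n$. Otherwise, these words are not connected even when moves may be reversed.*

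*Proof.* A word without $\tau$ describes a configuration. The queue is its sequence of symbols, and the state is the one reached by its last letter ($q_0$ for $\sigma$). A move between such words either fixes $\sigma^n$ or performs one step of the machine. If $n$ is accepted, follow the run for $n$ steps beyond reaching $q_f$, and then append $\tau$ a total of $n$ times.

Conversely, the machine is deterministic and $q_f$ is absorbing. So eventually reaching $q_f$ is invariant under these moves in both directions. The first $\tau$ can only be introduced by appending it. This is impossible from $\sigma^n$, since $(\sigma,\tau)$ is not compatible, so it requires the state $q_f$. ∎

**The graph.** Put $N=2|\Sigma|+2$, and partition $\{1,\dots,N-2\}$ into pairs $J_a$ of consecutive integers, indexed by $a\in\Sigma$. The graph $H$ has a directed path $a[0],\dots,a[N-1]$ for each letter $a$, and an edge from $a[N-1]$ to $b[0]$ whenever $a\to b$.

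- The vertex $a[j]$ is *in-thin* if $a\ne\tau$ and $j\in J_a$.
- The vertex $b[j]$ is *out-thin* if $j\in J_a$ for some $a$ such that $(a,b)$ is not compatible.

Every letter except $\tau$ has two consecutive in-thin vertices. Every letter except $\sigma$ has two consecutive out-thin vertices. The out-thin vertices of $\tau$ are those with positions in $J_\sigma$.

Add two vertices $\bot$ and $\top$, each with a self-loop. Join $\bot$ to each vertex of $H$ that is not in-thin by two or three parallel edges, making the in-degree of that vertex odd. Likewise, join each vertex of $H$ that is not out-thin to $\top$, making its out-degree odd.

All in-degrees and out-degrees are now odd, except possibly the out-degree of $\bot$ and the in-degree of $\top$. These two have the same parity, because in-degrees and out-degrees have equal sums. Make both even by adding one or two edges from $\bot$ to $\top$. Finally, let $G$ consist of two copies of this multigraph, with two parallel edges from $\bot_1$ to $\top_2$.

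For $\ell\ge2$, let $D_\ell$ be the digraph with vertices $W_{\ell-1}$, called *windows*, and arcs $W_\ell$. The total degree of a window is the in-degree of its first vertex plus the out-degree of its last vertex. We write $\bot^j$ and $\top^j$ for the loop powers of length $j$. Exactly four windows have odd degree, namely $\bot^{\ell-1}$ and $\top^{\ell-1}$ in each copy.

An arc is *rigid* if both its ends have degree 2. Equivalently, its first two vertices are in-thin or $\bot$, and its last two vertices are out-thin or $\top$.

**Claim 6.2.** *If every $n\geq1$ is accepted, then $G$ has a 2-bounded increasing ordering.*

*Proof.* Fix $\ell\ge2$. We first choose a walk of $H$ that spells a word beginning with $\sigma^\ell$ and ending with $\tau^\ell$, and that has no rigid factor of length $\ell$.

If $N$ does not divide $\ell-1$, the word $\sigma^\ell\tau^\ell$ works. Indeed, a rigid factor would begin and end with the positions $J_\sigma$, which forces $N\mid\ell-1$. If $\ell-1=nN$, Claim 6.1 gives a word in which letters at distance $n$ are compatible, and this word works.

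Extend the walk by one edge at each end, to $\bot$ and to $\top$, and then by $\ell-1$ loops at each end. Call the result $\Omega$. It still has no rigid factor of length $\ell$, since $\sigma$ has no out-thin vertex and $\tau$ has no in-thin vertex. So its factors include a simple directed path $\Pi$ of non-rigid arcs from $\bot^{\ell-1}$ to $\top^{\ell-1}$ in $D_\ell$. Delete the arcs of $\Pi$ in both copies. All degrees become even.

We show that the remaining arcs form a single component, and that it contains every window of original degree more than 2. Call an edge *spare* if it is not a loop, leaves some $\bot$ or enters some $\top$, and is not used by either copy of $\Omega$. Arcs containing a spare edge are not deleted.

A window whose last vertex is in $H$ and not out-thin can be extended by a spare edge and then by loops, so it remains connected to $\top^{\ell-1}$. Symmetrically, a window whose first vertex is in $H$ and not in-thin remains connected to $\bot^{\ell-1}$. The spare edges from $\bot$ to $\top$ connect the four special windows. This covers all windows of degree more than 2.

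A window of degree 2 on $\Pi$ becomes isolated. From a window of degree 2 not on $\Pi$, following outgoing arcs leads to a window of larger degree without using a deleted arc. This proves the assertion.

Each deleted arc is non-rigid, so it has an end in this component. View the component as a linkage with $k=1$, and replace its loop labelled $\bot_1^\ell$ by an edge to a dummy. Lemma 4.1 gives a 2-bounded ordering of $W_\ell$ whose first walk contains $\bot_1^{\ell-1}$ and whose last walk is $\bot_1^\ell$. Order $W_1$ so that it ends with $\bot_1^1$, and concatenate the layers. ∎

**Claim 6.3.** *If $n\ge3$ is not accepted and $\ell=nN+1$, then $W_\ell$ has no 2-bounded ordering.*

*Proof.* We first show that no undirected path of non-rigid arcs joins two odd windows. Suppose otherwise, and take a shortest such path. A route through an edge from $\bot$ to $\top$ is blocked by a rigid arc. So the path goes from $\bot^{\ell-1}$ to $\top^{\ell-1}$ in one copy, and all its interior windows meet $H$.

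Let $v$ be the last vertex of the first interior window. Let $x$ be the first window on the path that does not start at $\bot$. All interior windows before $x$ enter $H$ at $v$, so $x$ starts at $v$. Every edge of $x$ except the last was appended along a non-rigid arc whose first two vertices are $\bot$. Hence none of these edges is the loop at $\top$ or joins two out-thin vertices.

As $n\ge3$, these edges traverse a whole letter, which must be $\sigma$. So $v$ lies on the cycle of $\sigma$. Symmetrically, the last interior window starts on the cycle of $\tau$.

Fix one incoming and one outgoing edge of $H$ at every vertex of $H$. Given a walk that meets $H$, use these edges to replace its parts before and after $H$ by walks of $H$ of the same lengths. Applied to the interior of our path, this operation preserves incidences between windows and arcs. It also preserves non-rigidity, because $\bot$ and $\top$ behave as thin vertices. We obtain a path of non-rigid arcs made of walks of $H$, from a window on the cycle of $\sigma$ to a window on the cycle of $\tau$.

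A window in $H$ runs from $a_1[j]$ to $a_{n+1}[j]$, for some $j$ and some letters $a_1\to\dots\to a_{n+1}$. Map it to $a_1\cdots a_n$ if $j\le\min J_{a_1}$, and to $a_2\cdots a_{n+1}$ otherwise. The two ends of an arc have the same image unless the arc begins with the positions $J_{a_1}$ of $a_1$. If such an arc is not rigid, then $(a_1,a_{n+1})$ is compatible. This includes the case $a_1=\tau$, where $a_{n+1}=\tau$. So the two images differ by a move. Thus $\sigma^n$ and $\tau^n$ are connected by moves, contradicting Claim 6.1.

It follows that the four odd windows lie in distinct components of $D_\ell$ minus its rigid arcs. Let $X$ be one of these components. The arcs with exactly one end in $X$ are rigid, and their number is odd.

Suppose that $w_1,\dots,w_T$ is a 2-bounded ordering of $W_\ell$. Let $x_j$ be a common end of $w_j$ and $w_{j+1}$. Let $x_0$ and $x_T$ be the other ends of $w_1$ and $w_T$. For a rigid arc $w_j$ we have $x_{j-1}\ne x_j$, since three arcs cannot meet at a window of degree 2. So the sequence $x_0,\dots,x_T$ crosses the boundary of $X$ an odd number of times, and $X$ contains $x_0$ or $x_T$. This cannot hold for three disjoint sets $X$, and we have four. ∎

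*Proof of Theorem 1.2b.* To remove parallel edges, pass to the line digraph $G'$ of $G$. Its vertices are the edges of $G$, and its edges are the walks of length 2. For $j\ge1$, its walks of length $j$ correspond to the walks of length $j+1$ of $G$, compatibly with taking factors. All its edges are inner, and it is inner-connected by Lemma 2.2, whose proof allows parallel edges. So $G'$ has $p=p'=0$.

If $\mathcal M$ does not halt, Claim 6.2 shows that both increasing ranks of $G'$ equal 2. If $\mathcal M$ halts, Claim 6.3 and Property 2.1a show that infinitely many layers have no 3-bounded ordering. Both ranks then equal 4, by Proposition 4.4.

To obtain $p=p'=1$, modify $G$ before taking the line digraph. Add a vertex $u$ with a self-loop $g$ and two parallel edges from $\bot_1$ to $u$. Add also an edge $e$ from a new source to $u$, and an edge $f$ from $u$ to a new sink.

In Claim 6.2, add to the linkage all new arcs that avoid $e$ and $f$, and the triangle labelled $eg^{\ell-1}$, $eg^{\ell-2}f$, $g^{\ell-1}f$. Degrees stay even, the linkage stays connected, and every new walk contains one of its points. In Claim 6.3, the three components not containing $\bot_1^{\ell-1}$ and their boundary arcs are unchanged, and three components suffice. ∎

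## 7 Conclusion and Future Directions

We have found the best possible bounds on the three push-pop ranks in terms of peripherality and eventual peripherality. The eventual pp-increasing-rank has an exact, computable description when $p'\ge2$, and it is not computable when $p'\le1$.

Two computational questions remain open. We do not know whether one can decide if the pp-rank of a graph is 1 or 2. We have also not determined whether the pp-increasing-rank is computable when $p\ge2$. Finally, our orderings are built from whole layers at a time, and producing them with bounded delay and little memory would require further ideas.
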